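\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{Th}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Le}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathsf M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Maps of the plane into space preserving unit distance]{A characterization of isometric embeddings of the plane into three-space by one distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every map $\R^2\to\R^3$ preserving the distance $1$ is an isometric embedding. No injectivity or regularity is assumed. This settles a long-standing case of A.\,D.~Aleksandrov's problem on conservative distances. The proof rests on the corresponding theorem for measurable maps, for which we use a map of circles resembling Andreev's scissors translation of geodesics.
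\end{abstract}

\maketitle

\section*{Introduction}

Beckman and Quarles \cite{BQ} found that Euclidean motions are recognized by a single distance.

\begin{theor}[Beckman--Quarles]
For $n\ge2$, every map $\R^n\to\R^n$ preserving the distance $1$ is an isometry.
\end{theor}

Their theorem does not survive an arbitrary enlargement of the target. Indeed, the classes of a proper $7$-colouring of the plane can be sent to the vertices of a regular simplex.

\begin{theor}[Dekster \cite{Dek}]
There is a map $\R^2\to\R^6$ which preserves the distance $1$ and is not an isometric embedding.
\end{theor}

Call two points \emph{neighbours} if their distance is $1$, and call a map \emph{conservative} if it sends neighbours to neighbours. The first case of Aleksandrov's problem \cite{Al} not covered by these theorems asks whether a conservative map $\R^2\to\R^3$ must be isometric. It is recorded as unsolved in \cite{EoM}. We answer it.

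\begin{Th}\label{main}
Every conservative map $f\colon\R^2\to\R^3$ is an isometric embedding.
\end{Th}

\begin{remark}
The special case of maps into the vertices of a regular tetrahedron is de Grey's theorem \cite{dG} that the plane is not $4$-colourable. The recent preprint \cite{OAI} excludes five colours. This does not give Theorem \ref{main} even for maps with finite image, since $\R^3$ contains a $6$-chromatic unit distance graph \cite{Ne}. The targets $\R^4$ and $\R^5$ are not treated here.
\end{remark}

Identify $\R^2$ with $\C$, and let $\T$ be the unit circle with normalized length $\sigma$. A locally bounded Borel map $g\colon\R^2\to\R^3$ is \emph{almost conservative} if $|g(x+u)-g(x)|=1$ for a.e.\ $(x,u)\in\R^2\times\T$. We divide the main theorem into two statements.

\begin{Th}\label{shadow}
For every conservative $f\colon\R^2\to\R^3$ there is an almost conservative $g$ such that $(x,g(x))$ lies in the closure of the graph of $f$ for a.e.\ $x$.
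\end{Th}

\begin{Th}\label{meas}
Every almost conservative map coincides a.e.\ with an isometric embedding.
\end{Th}

Theorem \ref{main} follows at once. The closure of the graph of $f$ contains the graph of an isometric embedding $J$. Points at distance at most $2$ have a common neighbour, so their images under $f$ are at distance at most $2$. Hence $f(x)$ lies in the closed ball of radius $2$ about $J(a)$ whenever $|a-x|<2$, and so also for $a=x\pm2$. The last two balls meet only at $J(x)$.

Earlier positive results for such targets assume a second preserved distance; see Benz and Berens \cite{BB}, and Bezdek and Connelly \cite{BC}. For spaces of nonpositive curvature, bijections preserving one distance were treated by Berestovski\u\i\ \cite{Be} and Andreev \cite{An}. We take one idea from them: to locate a point between opposite balls of integer radii, or opposite horoballs. The circle map of Section 3 resembles Andreev's \emph{scissors translation}, and we give it the same name. It is a composition of four transfers, each defined by the unit distance, which moves a curve along itself by an amount tending to zero as the scissors close. In our setting the blades are two crossing unit circles.

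The study of circles about boundary points of a colouring goes back to Woodall and Townsend, and the use of density points to Falconer \cite{Fa}. To the best of my recollection, the statement of Theorem \ref{wild} and the strategy of using it to gain measurability come from \cite{OAI}, as does an analogue of Lemma \ref{even} for two colours. No novelty is claimed for these. They are proved in full below, so nothing depends on that preprint.

There are four sections. The first collects elementary facts and the second proves Theorem \ref{shadow}. In Section 3 the scissors exclude almost conservative maps with countably many values. In Section 4 we treat the remaining maps and obtain Theorem \ref{meas}.

\section{Preliminaries}

We write $S(x)=x+\T$. Fubini's theorem will often be used together with two remarks: the map $(x,u)\mapsto(x+u,-u)$ preserves measure, and $\sigma*\sigma$ is absolutely continuous.

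Three distinct points of $\R^3$ have at most two common neighbours. If they lie on a circle of radius $1$, its centre is their only common neighbour.

Let $g$ be almost conservative.

\begin{Le}\label{dens}
If $g$ is approximately continuous at two neighbours $x,y$, then $g(x)$ and $g(y)$ are neighbours.
\end{Le}

\begin{proof}
Choose $u\in\T$ within $\rho$ of $y-x$ such that $|g(x'+u)-g(x')|=1$ for a.e.\ $x'$. If $\rho$ is small, then for most $x'\in B(x,\rho)$ the point $g(x')$ is close to $g(x)$ and $g(x'+u)$ is close to $g(y)$.
\end{proof}

\begin{Le}\label{spread}
If $g$ equals an isometric embedding $J$ on a set of positive measure, then $g=J$ a.e.
\end{Le}

\begin{proof}
Let $A=\{g=J\}$. For a.e.\ $(x,u)\in A\times\T$ the set $A\cap S(x+u)$ has positive length. Then $g(x+u)$ is a neighbour of three points of the circle $J(S(x+u))$, so $x+u\in A$. Thus $A$ is invariant modulo null sets under translation by a.e.\ unit vector, hence under all translations.
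\end{proof}

\section{Passage to a measurable map}

\subsection{Radial positive definite functions}

Let $E\subset\C$ be the field of algebraic numbers with the discrete topology. The group $K=E\cap\T$ is countable and divisible, and it acts on the compact dual $\widehat E$ of $(E,+)$. Let $\mathcal C\subset\widehat E$ be the $\sigma$-compact subgroup of characters continuous in the Euclidean topology. Put $e_z(\chi)=\chi(z)$.

The \emph{transform} of a finite measure $\nu$ on $\widehat E$ is $\Phi(z)=\int e_z\,d\nu$. By Bochner's theorem, $\nu$ is carried by $\mathcal C$ if and only if $\Phi$ is continuous at $0$ in the Euclidean topology. We call a probability measure $\nu$, and also its transform, \emph{wild} if $\nu$ is $K$-invariant and $\nu(\mathcal C)=0$. In that case $\Phi(z)$ is real and depends only on $|z|$.

\begin{Th}\label{wild}
A wild transform vanishes at every $z\ne0$.
\end{Th}

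Let $\M_u$ denote the limit of averages over a F\o lner sequence of $K$. Let $U_u$ be the action of $K$ on $L^2(\nu)$, so that $U_ue_z=e_{uz}$, and let $Q$ be the projection onto the invariant vectors. Write $\nu=\int\nu_\alpha\,d\alpha$ for the ergodic decomposition. By the mean ergodic theorem,
\[
[z,z']_\Phi:=\M_u\Phi(z+uz')=\la Qe_z,Qe_{z'}\ra=\int\Phi_\alpha(z)\Phi_\alpha(z')\,d\alpha .
\]
The mean is unchanged if $u$ is replaced by $-u$, or by $u^2$, since squaring is onto. Put
\[
\Phi^\sharp(z)=[z,z]_\Phi=\M_u\Phi((1-u)z)=\|Qe_z\|^2\ge\Phi(z)^2 .
\]
The iterates of this operation are powers of the Host--Kra seminorms \cite{HK} of $e_z$.

\begin{Le}\label{sharp}
Let $\Phi$ be wild. Then:
\begin{enumerate}
\item $\Phi^\sharp$ is wild;
\item $[z,z']_{\Phi^\sharp}=\M_u[(1-u)z,(1-u)z']_\Phi$;
\item $\M_u\Phi((1-u)z)\Phi((1-u)z')\ge\Phi^\sharp(z)\Phi^\sharp(z')$;
\item for algebraic $r,s\ge0$, both $\Phi^{\sharp\sharp}(\sqrt{rs})$ and $\Phi^{\sharp\sharp}(r-s)$ are at least $[r,s]_\Phi^4$;
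\item $\Phi$ has no positive lower bound on a Euclidean neighbourhood of $0$.
\end{enumerate}
\end{Le}

\begin{proof}
(1) A wild measure vanishes on every coset of $\mathcal C$. Otherwise $K$ permutes the finitely many cosets of maximal mass, and fixes each of them because it is divisible. If $\chi$ lies in such a coset and $u\ne1$, then $z\mapsto\chi((u-1)z)$ is continuous. So $\chi\in\mathcal C$, a contradiction. Now $\Phi^\sharp$ is the transform of $\int\nu_\alpha*\nu_\alpha\,d\alpha$, and a.e.\ $\nu_\alpha$ is wild.

(2), (3) Let $e_z^\kappa$ be the component of $e_z$ in the eigenspace of a character $\kappa$ of $K$. Wiener's lemma gives
\begin{align*}
\M_u\Phi((1-u)z)\Phi((1-u)z')&=\sum_\kappa\|e_z^\kappa\|^2\|e_{z'}^\kappa\|^2,\\
\M_u\Phi(z-uz')^2&=\sum_\kappa|\la e_z^\kappa,e_{z'}^\kappa\ra|^2 .
\end{align*}
The term $\kappa=1$ of the first sum gives (3). If $\nu$ is ergodic, the eigenspaces have dimension at most one, so the two sums agree. This is (2) for ergodic $\nu$. Integration over $\alpha$ gives the general case.

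(4) Put $t=\sqrt{rs}$ and $d=r-s$. Since $|r-su^2|=|d+t(u-\bar u)|$,
\[
[r,s]_\Phi=\M_u\la e_{tu-t\bar u},e_{-d}\ra=\M_u\la e_{du+tu^2},e_t\ra .
\]
Van der Corput's inequality bounds the upper limit of the squared norms of the averages of unit vectors $x_u$ by $\M_a\M_u\la x_{au},x_u\ra$. For $x_u=e_{tu-t\bar u}$ the inner mean is $\Phi^\sharp((1-a)t)$, so $[r,s]_\Phi^2\le\Phi^{\sharp\sharp}(t)$. For $x_u=e_{du+tu^2}$ it is
\[
[(a-1)d,(a^2-1)t]_\Phi\le\Phi^\sharp((1-a)d)^{1/2},
\]
so $[r,s]_\Phi^2\le\Phi^{\sharp\sharp}(d)^{1/2}$.

(5) Suppose there is such a bound. Let $m_\rho$ be the element of least norm in the closed convex hull $H_\rho$ of $\{e_z:|z|<\rho\}$. By the parallelogram law, $m_\rho$ converges as $\rho\to0$ to some $m\in\bigcap H_\rho$, and $\int m\,d\nu>0$. For $|z|<\rho$ we have $(m+e_zm)/2\in H_{2\rho}$, whence
\[
\|m-e_zm\|^2\le4\|m\|^2-4\|m_{2\rho}\|^2\to0 .
\]
So the nonzero measure $|m|^2\nu$ is carried by $\mathcal C$, which is impossible.
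\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
We may assume that $\nu$ is ergodic. Put $\Phi_0=\Phi$ and $\Phi_{k+1}=\Phi_k^\sharp$. Then $[z,z']_{\Phi_k}\ge\Phi_k(z)\Phi_k(z')$: this is an equality for $k=0$, and (2), (3) give the induction step.

Call a set $A$ of nonnegative algebraic numbers \emph{good} if $\inf_A\Phi_k>0$ for some $k\ge1$. Finite unions of good sets are good. By (4), the absolute differences and the geometric means of pairs from a good set form a good set.

Suppose that $\Phi(R)\ne0$ with $R>0$, so that $\varepsilon_0=\Phi_1(R)>0$. Since $a+b=R-((R-a)-b)$, those sums of pairs from a good set which do not exceed $R$ also form a good set.

If $\Phi_1(r)\ge\varepsilon$ and $u_1,\dots,u_N\in K$ with $N>2/\varepsilon^2$, then
\begin{equation}\label{chord}
\Phi_1(r(u_i-u_j))\ge\varepsilon^2/2\quad\text{for some } i\ne j,
\end{equation}
because $\|\sum e_{ru_i}\|^2\ge N^2\varepsilon^2$ in the corresponding $L^2$-space. Taking $r=R$ and distinct $u_i$ close together, we find arbitrarily small $r>0$ with $\Phi_1(r)\ge\varepsilon_1:=\varepsilon_0^2/2$. Fix $N>2/\varepsilon_1^2$, then $m$ with $2^m\ge N!$, and then such an $r\le2^{-m-3}R$.

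Let $\Theta=\{\theta\in\R:e^{i\theta}\in K\}$ and $W=\{\theta\in\Theta:\Phi_1(2r\sin\theta)\ge\varepsilon_1^2/2\}$. Given $\theta\in\Theta$, apply \eqref{chord} to $u_j=e^{2ij\theta/N!}$. We get $n\theta/N!\in W$ for some $1\le n<N$. As $0\in W$, every $\theta\in\Theta$ is a sum of $2^m$ elements of $W$. So if $W_j$ denotes the set of averages of $2^j$ elements of $W$, then $W_m=\Theta$.

The numbers $\rho_j=2^{j+1}r$, $j\le m$, form a good set. We claim that $\{\rho_j|\sin\theta|:\theta\in W_j\}$ is good. This holds for $j=0$. Assume it for $j<m$, and let $\theta,\theta'$ range over $W_j$. Then the following numbers successively form good sets:
\begin{gather*}
\rho_j\pm\rho_j\sin\theta,\qquad\rho_j|\cos\theta|,\qquad\rho_j\pm\rho_j\cos\theta,\\
\sqrt{(\rho_j-\rho_j\cos\theta)(\rho_j+\rho_j\cos\theta')}=\rho_{j+1}\left|\sin\tfrac\theta2\cos\tfrac{\theta'}2\right|,
\qquad\rho_{j+1}\left|\sin\tfrac{\theta+\theta'}2\right| .
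\end{gather*}
This proves the claim. Thus $E\cap[0,\rho_m]$ is good, contradicting (1) and (5).
\end{proof}

\subsection{Averaging a conservative map}

\begin{proof}[Proof of Theorem \ref{shadow}]
Chains of unit steps give $|f(x)-f(y)|\le|x-y|+2$. So the closure $\Gamma$ of the graph of $f$ is bounded over bounded sets. Let $G$ be the group of motions $\gamma(z)=x+uz$, with its bi-invariant measure $dx\,d\sigma(u)$. Let $X$ be the space of pairs $\xi=(\gamma,\omega)$, where $\gamma\in G$, the map $\omega\colon E\to\R^3$ is conservative, and $(\gamma(z),\omega(z))\in\Gamma$ for all $z\in E$. In the product topology, the projection $X\to G$ is proper. It is onto, since one can take $\omega=f\circ\gamma$.

The solvable group $\Lambda=E\rtimes K$ acts by $(\gamma,\omega)\lambda=(\gamma\circ\lambda,\omega\circ\lambda)$. The Radon measures on $X$ projecting to $dx\,d\sigma$ form a nonempty compact convex set, so some of them are invariant. Let $\mu$ be an extreme invariant one. It is ergodic: the restriction of $\mu$ to an invariant set projects to a constant multiple of $dx\,d\sigma$, because $\Lambda$ is dense in $G$.

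The translations $z\in E$ act on $L^2(\mu)$ by unitary operators $\tau_z$. Let $H$ be the spectral subspace corresponding to $\mathcal C$. It is $K$-invariant and contains all $L^2$-functions of $\gamma$. On $H$ the action $\tau$ extends continuously to $\R^2$.

We claim that a $K$-invariant $w\in H$ is a function of $\gamma(0)$. Choose a jointly measurable version of $(\tau_zw)(\xi)$ and put $w_\xi(x)=(\tau_{\gamma^{-1}(x)}w)(\xi)$. For $\lambda\in\Lambda$ we have $(\tau_zw)(\xi\lambda)=(\tau_{\lambda(z)}w)(\xi)$ a.e., first for $z\in E$ and then for every $z$ by continuity. So $w_{\xi\lambda}=w_\xi$ modulo null sets. By ergodicity, $w_\xi$ is a fixed function $w_0$. Thus $\tau_zw=w_0(\gamma(z))$ for a.e.\ $z$, and letting $z\to0$ proves the claim.

Let $\mu_x$ be the conditional law of $\omega(0)$ given $\gamma(0)=x$. For $F\in C_c(\R^2\times\R^3)$ put
\[
\bar F(x)=\int F(x,\cdot)\,d\mu_x,\qquad v_F=F(\gamma(0),\omega(0))-\bar F(\gamma(0)).
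\]
The vector $v_F$ is $K$-invariant and orthogonal to the functions of $\gamma(0)$. By the claim it is orthogonal to $H$. Its spectral measure is therefore a multiple of a wild measure. Theorem \ref{wild} and polarization give $\la\tau_1v_F,v_{F'}\ra=0$. Consequently
\[
\int F'(\gamma(0),\omega(0))\,F(\gamma(1),\omega(1))\,d\mu=\iint\bar F'(x)\bar F(x+u)\,dx\,d\sigma(u).
\]
So the conditional law of $(\omega(0),\omega(1))$ given $\gamma$ is $\mu_x\otimes\mu_{x+u}$. Hence, for a.e.\ $(x,u)$, every point of $\operatorname{supp}\mu_x$ is a neighbour of every point of $\operatorname{supp}\mu_{x+u}$. Let $g(x)$ be the lexicographically least point of $\operatorname{supp}\mu_x$.
\end{proof}

\section{Maps with countably many values}

\subsection{Scissors}

Take two unit circles with close centres $x$ and $x'=x+\delta e^{i\alpha}$. Define $R^\pm\theta$ as the angle near $\theta$ for which $x'+e^{iR^\pm\theta}$ is a neighbour of $x+e^{i(\theta\pm\pi/3)}$. The maps $R^\pm$ are circle diffeomorphisms depending smoothly on $x'-x$.

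\begin{definition}
The \emph{scissors translation} of $S(x)$ determined by $x'$ is $T=(R^-)^{-1}\circ R^+$. It is the composition of the four unit steps
\[
x+e^{i\theta}\to x+e^{i(\theta+\pi/3)}\to x'+e^{iR^+\theta}\to x+e^{i(T\theta-\pi/3)}\to x+e^{iT\theta}.
\]
\end{definition}

Implicit differentiation gives $R^\pm\theta=\theta\pm\frac{2\delta}{\sqrt3}\cos(\theta-\alpha\mp\frac\pi3)+O(\delta^2)$. So the displacement is
\begin{equation}\label{displ}
T\theta-\theta=\tfrac{2\delta}{\sqrt3}\cos(\theta-\alpha)+O(\delta^2)\quad\text{in } C^1 .
\end{equation}

\begin{Le}\label{sciss}
Let $T_j$ be scissors translations with $0<\delta_j\to0$ and $\alpha_j\to\alpha$. Let $I$ be an open arc on which $\cos(\theta-\alpha)\ne0$. A bounded measurable function $\chi$ with $\int_I|\chi\circ T_j-\chi|=o(\delta_j)$ is a.e.\ constant on $I$.
\end{Le}

\begin{proof}
For $\eta\in C_c^\infty(I)$, a change of variables and \eqref{displ} give
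\[
0=\lim\delta_j^{-1}\int(\chi\circ T_j-\chi)\eta=-\tfrac2{\sqrt3}\int\chi\cdot\bigl(\eta\cos(\theta-\alpha)\bigr)' .
\]
So $\chi'=0$ on $I$ as a distribution.
\end{proof}

\subsection{Bipartite circles}

For the rest of this section suppose that $g$ is almost conservative and has countably many values. A \emph{colour} is a value taken on a set of positive measure. Let $\Omega$ be the conull set of points $x$ which are density points of $g^{-1}(g(x))$. By Lemma \ref{dens}, $g$ is conservative on $\Omega$. Call $x$ \emph{regular} if a.e.\ point of $S(x)$ is in $\Omega$, and then put $h_x(\theta)=g(x+e^{i\theta})$. Almost every point of the plane is regular, and so is almost every point of any given unit circle.

A set $B$ of colours is \emph{bipartite} if its graph of neighbours is bipartite. Let $X_B$ be the closed set of limits of sequences of regular points $x_k$ with $\sigma\{h_{x_k}\in B\}\to1$.

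\begin{Le}\label{even}
If $B$ is bipartite, then $X_B$ has no accumulation point.
\end{Le}

\begin{proof}
Give the colours of $B$ signs $\pm1$, opposite for neighbours, and give the other colours the sign $0$. Let $x,x'\in X_B$ be close, with sequences $x_k\to x$ and $x'_j\to x'$ as in the definition. Let $\chi_k,\chi'_j$ be the signs of $h_{x_k},h_{x'_j}$, and let $R^\pm_{kj}$ correspond to the centres $x_k,x'_j$. Outside a set whose measure tends to $0$ as $k,j\to\infty$,
\[
\chi_k(\theta)=-\chi_k(\theta\pm\pi/3)=\chi'_j(R^\pm_{kj}\theta)\ne0 .
\]
For fixed $j$, the function $\chi'_j\circ R^+_{kj}$ converges in $L^1$ as $k\to\infty$. Hence $(\chi_k)$ is a Cauchy sequence. Its limit satisfies $|\chi|=1$, $\chi(\theta+\pi/3)=-\chi(\theta)$, and $\chi\circ T=\chi$ for the scissors determined by $x'$. If such points $x'$ accumulate at $x$, Lemma \ref{sciss} makes $\chi$ constant on a half-circle, a contradiction.
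\end{proof}

For distinct colours $a,b$, let $C(a,b)$ be the set of colours that are neighbours of both. Two distinct colours of $C(a,b)$ are \emph{conjugate} in $C(a,b)$ if they have a common neighbour in $C(a,b)$. As $C(a,b)$ lies on a circle, each of its colours has at most two conjugates.

\begin{Le}\label{conj}
If $C(a,b)$ is not bipartite and $p,q$ are conjugate in it, then $C(p,q)$ is bipartite.
\end{Le}

\begin{proof}
The set $C(a,b)$ lies on a circle of radius $\rho=(1-|a-b|^2/4)^{1/2}$. Neighbours on this circle differ by a rotation $\zeta^{\pm1}\in\T$, where $\rho|1-\zeta|=1$. An odd cycle forces $\zeta$ to have odd order $n$.

We have $|p-q|=\rho|\zeta-\bar\zeta|=|1+\zeta|$. So $C(p,q)$ lies on a circle of radius $|1-\zeta|/2$. If it is not bipartite either, then $|1-\zeta|\,|1-\zeta'|=2$ for some $\zeta'$ of odd order $n'$. In the ring of algebraic integers, $1-\zeta^{\pm1}$ divides $n$, and likewise for $\zeta'$. Thus $4$ divides $(nn')^2$, which is false.
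\end{proof}

Let $Y$ be the union of the sets $X_B$, where $B$ either has at most two elements or is a bipartite set of the form $C(p,q)$. By Lemma \ref{even}, $Y$ is countable.

\subsection{Continuity in the centre}

\begin{Le}\label{null}
Let $a\ne b$ be colours and $c\in\R^2$. The regular points $z\in S(c)$ with $h_z\in C(a,b)$ a.e.\ form a set of zero length.
\end{Le}

\begin{proof}
Suppose not. By Lemma \ref{even}, $C(a,b)$ is not bipartite. Put $z_t=c+e^{it}$ and $y(t,\theta)=z_t+e^{i\theta}$. The map $y$ is a local diffeomorphism for $t<\theta<t+\pi$. For all but countably many $t$, the corresponding half-circle misses $Y$. The function $h_{z_t}$ is not a.e.\ constant on it, since it changes value under rotation by $\pi/3$.

There are countably many colours and arcs with rational ends. So we can find a colour $p\in C(a,b)$, an open arc $I$, and a compact set $Z$ of positive measure such that, for every $t\in Z$:
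\begin{itemize}
\item $z_t$ is regular and $h_{z_t}\in C(a,b)$ a.e.;
\item $\bar I\subset(t,t+\pi)$ and $y(t,\bar I)\cap Y=\emptyset$;
\item the indicator $\chi_t$ of $\{h_{z_t}=p\}$ is not a.e.\ constant on $I$.
\end{itemize}

Let $q$ be conjugate to $p$. Let $F_q(y)$ be the proportion of $S(y)$ whose colour is a neighbour of $q$. This is the convolution of a bounded function with $\sigma$. Since $\widehat\sigma(\xi)=O(|\xi|^{-1/2})$, it lies in the Sobolev space $H^{1/2}_{\rm loc}$. It equals $1$ at a.e.\ point of colour $q$. By Lemma \ref{conj}, the compact set $y(Z\times\bar I)$ misses $X_{C(p,q)}$. So there is $\varepsilon>0$ such that $F_q\le1-\varepsilon$ at a.e.\ point of colour $p$ near that compact set.

Let $t,t+\delta\in Z$, and take the scissors with centres $z_t,z_{t+\delta}$. The colours $h_{z_t}(\theta)$ and $h_{z_{t+\delta}}(R^\pm\theta)$ have the common neighbour $h_{z_t}(\theta\pm\pi/3)$. So they are equal or conjugate. Hence, for small $\delta$ and a.e.\ $(t,\theta)$ with $\theta$ in a fixed small neighbourhood of $\bar I$,
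\[
|\chi_t(\theta)-\chi_{t+\delta}(R^\pm\theta)|\le\varepsilon^{-2}\sum_q\bigl|F_q(y(t,\theta))-F_q(y(t+\delta,R^\pm\theta))\bigr|^2 .
\]
The integral of the right side in $(t,\theta)$ is $o(\delta)$. Indeed, the difference operator has norm $O(1)$ from $L^2$ to $L^2$, and $O(\delta)$ from $H^1$ to $L^2$. So it has norm $O(\delta^{1/2})$ on $H^{1/2}$, where $H^1$ is dense. As $R^+=R^-\circ T$, we obtain
\[
\int_{Z\cap(Z-\delta)}\int_I|\chi_t\circ T-\chi_t|\,d\theta\,dt=o(\delta).
\]
Choose $\delta_j\to0$ fast enough. Then for a.e.\ $t\in Z$ we eventually have $t+\delta_j\in Z$, and the inner integral is $o(\delta_j)$. Lemma \ref{sciss}, with $\alpha=t+\pi/2$, makes $\chi_t$ constant on $I$. This is a contradiction.
\end{proof}

We give the colourings of $\T$ the complete metric $\sigma\{h\ne h'\}$.

\begin{Le}\label{cont}
The map $x\mapsto h_x$ extends continuously from the regular points to the whole plane.
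\end{Le}

\begin{proof}
Otherwise there are regular points $x_k,x'_k\to x$ with $\sigma\{h_{x_k}\ne h_{x'_k}\}\ge\varepsilon>0$. Since $\sigma*\sigma$ is absolutely continuous, $g(x_k+u+v)$ and $g(x'_k+u+v)$ agree with $g(x+u+v)$ outside sets of $(u,v)$ whose measures tend to $0$. Pass to a subsequence. Then for a.e.\ $u$ the point $z=x+u$ is regular and outside $Y$, the points $x_k+u$ and $x'_k+u$ are regular and in $\Omega$, and both $h_{x_k+u}$ and $h_{x'_k+u}$ tend to $h_z$.

For a set of $u$ of positive measure, the colours $p_k=g(x_k+u)$ and $q_k=g(x'_k+u)$ differ for infinitely many $k$. Each colour taken by $h_z$ with positive measure is eventually a neighbour of both. There are at least three such colours, as $z\notin Y$. So along these $k$ the pair $\{p_k,q_k\}$ is eventually a fixed pair $\{p,q\}$, and $h_z\in C(p,q)$ a.e. There are countably many pairs, so this contradicts Lemma \ref{null}.
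\end{proof}

\subsection{Exclusion of countably many values}

\begin{Th}\label{count}
No almost conservative map has only countably many values.
\end{Th}

\begin{proof}
Let $A_p$ be the closure of the set of regular points of $\Omega$ of colour $p$. By Lemma \ref{cont}, the following statements pass from regular points to all points:
\begin{itemize}
\item if $x\in A_a\cap A_b$ with $a\ne b$, then $h_x\in C(a,b)$ a.e.\ and $x\in X_{C(a,b)}$;
\item $x+e^{i\theta}\in A_{h_x(\theta)}$ for a.e.\ $\theta$;
\item for $x'$ near $x$ and a.e.\ $\theta$, the colour $h_x(\theta\pm\pi/3)$ is a neighbour of $h_x(\theta)$ and of $h_{x'}(R^\pm\theta)$.
\end{itemize}

If $x\notin Y$, then three fixed colours occur in $h_{x'}$ for all $x'$ near $x$. So at most two colours occur near $x$ with positive measure. Thus either $g$ is a.e.\ constant near $x$, or $x$ lies in some $A_a\cap A_b$ with $a\neq b$. The complement of a countable set is connected, and $g$ is not a.e.\ constant. Hence some $A_a\cap A_b$ is uncountable. By Lemma \ref{even}, $C(a,b)$ is not bipartite.

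Choose a nonisolated point $x$ of $A_a\cap A_b$ such that $S(x)$ contains at most one point of $Y$. This excludes only countably many points. Take $x_j=x+\delta_je^{i\alpha_j}\in A_a\cap A_b$ with $0<\delta_j\to0$ and $\alpha_j\to\alpha$. Choose an arc $I$ of $S(x)$, longer than $\pi/3$, whose closure avoids $Y$ and the zeros of $\cos(\theta-\alpha)$. For some $p$, the indicator of $\{h_x=p\}$ is not a.e.\ constant on $I$.

By Lemma \ref{sciss}, for infinitely many $j$ there is a set of $\theta\in I$ of positive measure on which exactly one end of the sequence
\[
h_x(\theta),\qquad h_{x_j}(R_j^+\theta),\qquad h_x(T_j\theta)
\]
equals $p$. Consecutive terms are equal or conjugate. So two consecutive terms are $p$ and a conjugate $q$ of $p$. We may take $q$ independent of $j$. Letting $j\to\infty$, we find a point of $A_p\cap A_q$ in $\bar I$. By Lemma \ref{conj} it belongs to $Y$, a contradiction.
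\end{proof}

\section{Maps with a nonatomic part}

\subsection{Analytic triangles}

Below, the rank of an analytic map means its generic rank.

\begin{Le}\label{rat}
Let $g_0,g_1,g_2$ be real rational maps from $\R^2$ to $\R^3$. Suppose that $|g_i(x)-g_j(y)|=1$ for $i\ne j$ and all neighbours $x,y$ in their domains. If $g_0$ has rank $2$, then it is an isometric embedding.
\end{Le}

\begin{proof}
Generic chains of unit steps and continuity give
\begin{equation}\label{balls}
|g_i(x)-g_j(y)|\le n\quad\text{if } |x-y|\le n,
\end{equation}
for all $i,j$ and all integers $n\ge3$. So the $g_i$ grow at most linearly and have the same homogeneous part $H$ of degree one. For all but finitely many $e\in\T$, put $A=dH(e)$. Then $Ae=H(e)$, and
\[
g_i(te+w)=tH(e)+c_i+Aw+o(1)\qquad(t\to\pm\infty),
\]
locally uniformly in $w$, where $c_i=c_i(e)$. Thus $|c_j-c_i+Au|=1$ for all $u\in\T$ and $i\ne j$. It follows that $|Au|$ is a constant $\lambda$, and that the $c_i$ form an equilateral triangle of side $\sqrt{1-\lambda^2}$ orthogonal to the image of $A$. In $\R^3$ this requires $\lambda\in\{0,1\}$.

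Suppose $\lambda=0$. Differentiation along a circle gives
\[
\la g_j(x+u)-g_0(x),\,dg_0(x)(iu)\ra=0\qquad(j=1,2,\ u\in\T).
\]
Excluding finitely many more $e$, we may assume that $dg_0(te)$ has rank $2$ for large $t$. Then every unit vector in its image is almost orthogonal to both $c_1-c_0$ and $c_2-c_0$. This is impossible, since two planes through the origin share a line. So $\lambda=1$.

Now we use opposite horoballs. Apply \eqref{balls} to $g_i(x)$ and $g_0(te)$, where $t\to+\infty$ through the values for which $|x-te|$ is an integer. We get $\la g_i(x)-c_0,H(e)\ra\ge\la x,e\ra$. Letting $t\to-\infty$ gives the reverse inequality. Therefore the unit vector $g_1(x+e)-g_0(x)$ equals $H(e)$. Hence $dg_1(x+e)=dg_0(x)$ for generic $x$ and $e$. So $dg_1$ is constant on unit circles, both differentials are constant, and they equal the isometric map $A$.
\end{proof}

\begin{Prop}\label{anal}
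Let $g_0,g_1,g_2$ be analytic maps to $\R^3$, defined near the vertices $x_0,x_1,x_2$ of a unit equilateral triangle. Suppose that $|g_i(x)-g_j(y)|=1$ for $i\neq j$ and all neighbours $x,y$ near $x_i,x_j$. If $g_0$ has rank $2$, then it is the restriction of an isometric embedding.
\end{Prop}

\begin{proof}
No $g_j$ has rank $1$. Otherwise, for $x$ in an open set, $g_j(S(x))$ would contain a fixed arc, and $g_0(x)$ would have at most two possible values.

Fix $i$ such that $g_i$ has rank $2$, and put $X=(1,g_i,|g_i|^2)\in\R^5$. For $x$ near $x_i$ and $u\in\T$, let $\Pi(x,u)$ be the linear span of the germ
\[
t\mapsto X(x+u-ue^{\sqrt{-1}\,t})\quad\text{at } t=0 .
\]
It is spanned by the derivatives at $0$, which are polynomial in $u,\bar u$ and analytic in $x$. Take $(x_*,u_*)$ where its dimension has the maximal value $k$. Nearby, $\Pi$ is an analytic map to a Grassmannian which depends only on $x+u$ and is rational in $u$.

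The map $(u,v)\mapsto\Pi(x_*-u_*+v,u)$, near $(u_*,u_*)$, is therefore symmetric and rational in each variable. A holomorphic function which is rational in each variable separately is rational \cite[Ch.~IX]{BM}. By symmetry our map is a rational function of $u+v$ and $u^{-1}+v^{-1}$. Consequently $\Pi(x,u)=\Pi(x+u)$ for a rational map $\Pi$ on the plane. By analytic continuation this holds for generic $x$ near $x_i$ and generic $u$ in the whole of $\T$.

Three distinct vectors of the form $(1,p,|p|^2)$ are independent, so $k\ge3$. The condition $|g_i-p|=1$ says that $X$ is annihilated by $(|p|^2-1,-2p,1)$. Taking $p=g_j(y)$ shows that $k\le4$.

Suppose $k=4$. Then $\Pi(y)$ determines $p$ rationally. So both maps $g_j$, $j\ne i$, are restrictions of one rational map $\gamma$. The relation between them says that $\gamma$ is conservative. It is thus nonconstant, and has rank $2$. By Lemma \ref{rat} applied to $(\gamma,\gamma,\gamma)$, it is an isometric embedding. Also $g_i(x)$ is a neighbour of an arc of $\gamma(S(x))$, so $g_i=\gamma$, and we are done.

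Suppose $k=3$. Let $B(x)$ be the intersection of the spaces $\Pi(x+u)$ over generic $u$. Finitely many $u$ suffice, so $B$ is rational, and $X(x)\in B(x)$. The map $\Pi$ is not constant, as the image of $g_i$ is not in a circle or a line. So for a generic unit rhombus $x,y,x',y'$, the space $\Pi(y)\cap\Pi(y')$ has dimension at most $2$. It contains both $B(x)$ and $B(x')$. If $\dim B=2$, then $B$ is constant and $g_i$ has at most two values. Hence $\dim B=1$, and $g_i$ is rational.

If the case $k=4$ never occurs, all three maps are rational. Their relations extend by analytic continuation, and Lemma \ref{rat} applies.
\end{proof}

\subsection{Algebraicity along circles}

Let $g$ be almost conservative. Its \emph{nonatomic part} is the set $N$ of points $x$ for which $g^{-1}(g(x))$ is null. In this subsection and the next we assume:
\begin{itemize}
\item[$(*)$] $M\subset N$ has positive measure and diameter less than $1$; $V\subset\R^3$ is a linear subspace of dimension $2$ or $3$; $g(M)$ lies in a translate of $V$; and for $x\in M$ the essential span of $u\mapsto g(x+u)-g(x)$ is $V$.
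\end{itemize}
We say that $g$ is \emph{algebraic on $S(x)$} if each coordinate of $g(x+e^{i\theta})$ satisfies, for a.e.\ $\theta$, a nonzero polynomial relation with $\tan(\theta/2)$.

\begin{Prop}\label{circ}
Under $(*)$, $g$ is algebraic on $S(x)$ for a.e.\ $x\in M$.
\end{Prop}

We first prepare a blow-up. By Lusin's theorem, almost all of $M$ is covered by compact sets $P\subset M$ on which $x\mapsto g(x)$ and $x\mapsto g(x+\cdot)\in L^1(\T)$ are continuous. We may require that $g$ is approximately continuous at each $x\in P$ and at a.e.\ point of $S(x)$. It suffices to treat a density point of $P$, which we take as the origin.

Put $n(u)=g(u)-g(0)$ and $v=-iu$. Let $\Delta$ be the unit disc and $P_\rho=\{h\in\Delta:\rho h\in P\}$. Functions on $P_\rho$ are extended by zero. For $|t|\le3$ put
\[
h_t=h+u(1-e^{i\rho t})/\rho=h+tv+\tfrac12\rho t^2u+O(\rho^2).
\]
The points $\rho h_t$ lie on $S(y)$, where $y=\rho h+u$. By Lemma \ref{dens}, for every $h\in P_\rho$ and a.e.\ $u$,
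\begin{equation}\label{exact}
|g(\rho h_t)-g(y)|=1\quad\text{whenever } h_t\in P_\rho .
\end{equation}
Write $\nabla^1\psi=\psi(h_t)-\psi(h)$ and $\nabla^2\psi=\psi(h_{2t})-2\psi(h_t)+\psi(h)$. A triple $(h,u,t)$ is \emph{admissible} if the points involved lie in $P_\rho$. For $\rho=0$ we read $h_t=h+tv$ and $P_0=\Delta$.

\begin{Le}\label{compact}
Let $k\in\{1,2\}$ and let $\rho\to0$ along a sequence. Let $\psi_\rho\colon P_\rho\to V$ be bounded in $L^2$, with $\la m_\rho,\nabla^k\psi_\rho\ra=r_\rho$ on a.e.\ admissible triple. Suppose that $r_\rho\to r$ in $L^2$. Suppose also that the $m_\rho(h,u,t)\in V$ are uniformly bounded, and that $m_\rho-n(u)\to0$ in $L^1$ over the admissible $(u,t)$, uniformly in $h\in P_\rho$.

Then a subsequence converges in $L^2$ to a map $\psi$ with $\la n(u),\nabla^k\psi\ra=r$. If $r_\rho=0$, then the $\psi_\rho$ are uniformly bounded.
\end{Le}

\begin{proof}
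Multiply the equation by $|t|\,m_\rho$ and integrate over the admissible $(u,t)$. This gives
\[
A_\rho(h)\psi_\rho(h)=(B_\rho\psi_\rho)(h)+b_\rho(h),\qquad A_\rho(h)=\iint|t|\,m_\rho m_\rho^{\mathsf T}\,dt\,d\sigma .
\]
Here $b_\rho$ comes from $r_\rho$ and converges in $L^2$, while $B_\rho$ collects the terms with $h_t$ and $h_{2t}$.

The maps $(u,t)\mapsto h_t$ and $(u,t)\mapsto h_{2t}$ are two-to-one, with Jacobian comparable to $|t|$. So the $B_\rho$ are integral operators whose kernels are uniformly bounded and converge in measure. They converge in Hilbert--Schmidt norm.

Since $|\Delta\setminus P_\rho|\to0$, the matrices $A_\rho(h)$ converge uniformly to the corresponding integral with $n(u)$ and $\rho=0$. That integral is continuous in $h\in\bar\Delta$. It is positive definite on $V$, because $n$ spans $V$. Inverting $A_\rho$ gives both the convergence and the uniform bound. Finally, $h\mapsto h_t$ is a translation, so the equation passes to the limit.
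\end{proof}

\begin{proof}[Proof of Proposition \ref{circ}]
Suppose that $g$ is not algebraic on $S(0)$.

\emph{First order.} Let $a_\rho$ be the mean of $g(\rho h)$ over $P_\rho$. Put $G(h)=g(\rho h)-a_\rho$ and $s=\|G\|_{L^2(P_\rho)}$. Then $s\to0$, and $s>0$ because $P\subset N$. By \eqref{exact}, $\nabla^1G$ is orthogonal to $g(y)-\frac12(g(\rho h)+g(\rho h_t))$. By Lemma \ref{compact}, $|G|=O(s)$, and along a sequence $G/s$ converges in $L^2$ to a map $\varphi$. This map has mean $0$ and norm $1$, and $\la n,\nabla^1\varphi\ra=0$.

The equation is preserved by mollification. Since $\varphi$ is not constant, some mollification has a nonzero differential $D\colon\R^2\to V$ at some point, and
\begin{equation}\label{first}
\la n(u),Dv\ra=0\quad\text{for a.e.\ } u .
\end{equation}
The rank of $D$ is $2$, because $n$ spans $V$. If $\dim V=2$, then \eqref{first} and $|n|=1$ make $g$ algebraic on $S(0)$. So $V=\R^3$. For the same reason we have the following implication, for polynomials $q(u)\in\R^3$ and $p(u)\in\R$:
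\begin{equation}\label{rule}
\la n(u),q(u)\ra=p(u)\ \text{a.e.}\quad\Longrightarrow\quad q(u)\times Dv=0,\ \ p(u)=0\ \text{ on }\T .
\end{equation}
Indeed, if the cross product were not identically zero, $n(u)$ would lie on the unit sphere and on a line depending rationally on $u$.

By \eqref{rule}, every differential of a mollification of $\varphi$ is a scalar multiple of $D$. Equality of mixed derivatives makes the scalar constant. After rescaling $D$ we have $\varphi(h)=Dh$.

\emph{Second order.} Choose a linear form $\ell$, a vector $c$ and a linear map $L$ which minimize the $L^2(P_\rho)$-norm of
\[
\Psi(h)=(1+\ell(h))G(h)-c-Lh .
\]
Then $\Psi$ is orthogonal to all affine maps and to $\ell'G$ for every linear form $\ell'$. No map $\ell'(h)Dh$ with $\ell'\ne0$ is affine. So the convergence $G/s\to Dh$ implies $\ell\to0$ and $L/s\to D$.

Put $m=g(y)-a_\rho$. By \eqref{exact}, $2\la m,G(h_t)\ra=|G(h_t)|^2+\kappa$, where $\kappa=|m|^2-1$ is independent of $t$ and is $O(s)$. Multiply by $1+\ell(h_t)$ and take second differences:
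\[
2\la m,\nabla^2\Psi\ra=\nabla^2\bigl((1+\ell)|G|^2\bigr)-2\la m,L\nabla^2h\ra+\kappa\,\ell(\nabla^2h).
\]
Here $\nabla^2h=\rho t^2u+O(\rho^2)$, so the last term is $o(s\rho)$. Divide by $\tau=\|\Psi\|_{L^2}+s^2+s\rho$. Along a subsequence, $s^2/\tau\to\alpha$ and $s\rho/\tau\to\beta$. By Lemma \ref{compact} we may assume that $\Psi/\tau\to\psi$ in $L^2$. Then
\[
\|\psi\|_{L^2}+\alpha+\beta=1,\qquad\la n,\nabla^2\psi\ra=t^2\bigl(\alpha|Dv|^2-\beta\la n,Du\ra\bigr).
\]

Every Hessian $H$ of a mollification of $\psi$ thus satisfies $\la n,H(v,v)+\beta Du\ra=\alpha|Dv|^2$. By \eqref{rule}, $\alpha=0$ and $(H(v,v)+\beta Du)\times Dv=0$. Separating the even and odd parts in $u$, we get $\beta=0$ and $H(v,v)\parallel Dv$. So the mollification is an affine map plus $D\xi$, where $\xi=(\xi_1,\xi_2)$ satisfies
\[
\partial_{11}\xi_2=\partial_{22}\xi_1=0,\qquad\partial_{11}\xi_1=2\partial_{12}\xi_2,\qquad\partial_{22}\xi_2=2\partial_{12}\xi_1 .
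\]
These equations force all third derivatives to vanish, and the quadratic part of $\xi$ has the form $\ell'(h)h$. Hence $\psi$ lies in the span of the affine maps and the maps $\ell'(h)Dh$. It is also orthogonal to that span. So $\psi=0$, contradicting $\|\psi\|_{L^2}=1$.
\end{proof}

\subsection{From circles to analytic maps}

\begin{Prop}\label{piece}
Under $(*)$, $g$ equals an isometric embedding on a set of positive measure.
\end{Prop}

\begin{proof}
In this proof, adjoining a point to a field means adjoining its real coordinates. Choose $x'_1,x'_2,\dots$ independently and uniformly in $M$. Almost surely $g$ is algebraic on each $S(x'_j)$. Let $k$ be the countable field generated by these points and the coefficients of the corresponding relations.

For $x\in M$, consider the \emph{sample points} $y\in S(x)\cap S(x'_j)$, $j\ge1$. For a.e.\ $x$, all these $y$ and their images $g(y)$ are algebraic over $k(x)$. Moreover, for a.e.\ $x$ the law of a sample point, chosen at random from the two intersection points, is equivalent to length on $S(x)$. The reason is that $M\cap S(x+u)$ has positive length for a.e.\ $(x,u)\in M\times\T$. Independent samples of a random vector almost surely span its essential span. So, almost surely, a polynomial relation holds a.e.\ on $S(x)$ if and only if it holds at all the sample points.

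Fix a sequence for which these statements hold for a.e.\ $x\in M$. The relations of Proposition \ref{circ} solve linear systems with coefficients algebraic over $k(x)$, so they can be chosen with such coefficients. Therefore $g(x+u)$ is algebraic over $k(x,u)$ for a.e.\ $(x,u)\in M\times\T$.

We also need $g(x)$ to be algebraic over $k(x)$. The function $g$ takes at least three essential values on $S(x)$ for a.e.\ $x\in M$. To see this, note that \eqref{first} was obtained, with $D$ of rank $2$, without using the assumption of non-algebraicity. By \eqref{first}, a value of $n$ taken on a set of positive length is orthogonal to the image of $D$. Such values cannot span $V$. So $g(x)$ is a common neighbour of three distinct sample values, and is algebraic over $k(x)$.

Adjoin to $k$ a sequence of independent uniform points $u_j\in\T$. Almost surely, $g(y)$ is now algebraic over $k(y)$ for a.e.\ $y\in M\cup\bigcup_j(M+u_j)$. This set contains $x+u$ for a.e.\ $(x,u)\in M\times\T$. There are countably many polynomials over $k$. So at a.e.\ point of this set, $g$ agrees with one of countably many analytic maps defined on open discs.

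Hence there are three analytic maps $g_0,g_1,g_2$ which agree with $g$ at $x$, $x+u$ and $x+e^{i\pi/3}u$ respectively, for a subset of $M\times\T$ of positive measure. Near a density point of that subset, the three unit distance relations hold identically.

Let $M'=M\cap\{g=g_0\}$. The map $g_0$ is not constant, as $M'\subset N$. For a.e.\ $(x,u)\in M'\times\T$, the point $x$ is a density point of $M'$ in $S(x+u)$. Differentiation along this circle gives $\la g(x+u)-g(x),dg_0(x)(iu)\ra=0$. The image of $dg_0$ lies in $V$, so rank $1$ would contradict $(*)$. Thus $g_0$ has rank $2$, and Proposition \ref{anal} applies.
\end{proof}

\subsection{Recovery of the isometry}

\begin{proof}[Proof of Theorem \ref{meas}]
Let $V(x)$ be the essential span of $u\mapsto g(x+u)-g(x)$. Almost every unit equilateral triangle is mapped to one, so $\dim V(x)\ge2$ a.e. By Proposition \ref{piece} and Lemma \ref{spread}, it is enough to establish $(*)$. This is immediate if $\dim V(x)=3$ on a subset of $N$ of positive measure. So assume that $\dim V(x)=2$ a.e.\ on $N$.

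Suppose that the pairs $(x,u)$ with $x,x+u\in N$ have positive measure. For almost all of them, the planes $g(x)+V(x)$ and $g(x+u)+V(x+u)$ coincide, since both contain the image of the triangle $x,\ x+u,\ x+e^{i\pi/3}u$. Taking two steps, we see that $g(x)+V(x)=g(x')+V(x')$ on a subset of $N\times N$ of positive measure. By Fubini's theorem this plane is constant on a subset of $N$ of positive measure, which gives $(*)$.

In the remaining case, for a.e.\ $x\in N$ almost all of $S(x)$ lies outside $N$. Outside $N$ the map $g$ has countably many values. If three of them occur on $S(x)$ with positive length, then $g(x)$ belongs to a fixed countable set. This happens only on a null subset of $N$. So for a.e.\ $x\in N$ at most two values occur on $S(x)$. Replace $g(x)$ by a common neighbour of these values which depends only on them. After a change on a null set, we obtain an almost conservative map with countably many values. This contradicts Theorem \ref{count}.
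\end{proof}

Together with Theorem \ref{shadow}, this completes the proof of Theorem \ref{main}.

\end{document}
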